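\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\cR}{\mathcal R}
\newcommand{\OCA}{\mathsf{OCA}}
\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Homotopy rigidity of Higson coronas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
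We prove in $\ZFC$ that the Higson corona of a proper geodesic space, or of a finitely generated group, is determined by its \v Cech homotopy type. Every shape equivalence between two such coronas is induced by a unique homeomorphism, and so is every natural isomorphism of their nonabelian first \v Cech cohomology. The same holds for \v Cech--Stone remainders of connected, locally compact, $\sigma$-compact spaces, and for all nondegenerate subcontinua of coronas of either kind. By a theorem of Vignati it follows that, under $\OCA$ and $\MA$, two finitely generated groups are quasi-isometric if and only if their Higson coronas have the same shape.
\end{abstract}

\maketitle

\section{Introduction}

Higson coronas entered coarse geometry because of their algebraic topology. Their $K$-theory and cohomology pair with indices of elliptic operators on open manifolds (\cite{Roe93}), and their cohomology has been studied as a route to the Novikov conjecture (\cite{DF,DFW}). These invariants depend only on the \v Cech homotopy type of the corona. For a general compact space this carries far less information than the topology. We show that for Higson coronas of geodesic spaces nothing is lost.

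\begin{definition}
Let $X$ be an unbounded proper metric space. A map $f$ from $X$ to a metric space is \emph{slowly oscillating} if, for every $R>0$, the diameter of $f(B(x,R))$ tends to $0$ as $x\to\infty$. The bounded continuous slowly oscillating real functions determine the \emph{Higson compactification} $hX$. The \emph{Higson corona} is $\nu X=hX\setminus X$.

We call $X$ \emph{coarsely connected} if there is $R$ such that any two points of $X$ are joined by a finite chain with steps of length at most $R$.
\end{definition}

Geodesic spaces and finitely generated groups are coarsely connected. A coarse equivalence induces a homeomorphism of Higson coronas (\cite[\S2.3]{RoeBook}). Vignati proved a converse for uniformly locally finite (u.l.f.) spaces, using the Open Colouring Axiom and Martin's Axiom.

\begin{theorem}[{\cite[Theorem 1.4 and its proof]{V}}]\label{thm:V}
Assume $\OCA$ and $\MA$. Every homeomorphism between the Higson coronas of two u.l.f.\ metric spaces is induced by a coarse equivalence.
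\end{theorem}

This fails under the Continuum Hypothesis (\cite{Protasov,BF}). Its hypothesis involves the entire topology of the corona, and we ask whether the homotopy type is enough. Higson coronas contain no nonconstant paths, so the relevant homotopy theory is shape theory (\cite{MS}). We write $[K,P]$ for the set of free homotopy classes of maps $K\to P$.

\begin{definition}\label{def:shape}
Let $K$ and $L$ be compact Hausdorff spaces. A \emph{shape equivalence} from $K$ to $L$ is a family of bijections
\[
\theta\colon [L,P]\to[K,P],
\]
one for each space $P$ of the homotopy type of a CW complex, which commutes with composition by maps $P\to P'$. A \emph{$\pi_1$-equivalence} is such a family in which $P$ ranges only over the aspherical spaces $K(G,1)$. A homeomorphism $h\colon K\to L$ \emph{induces} $\theta$ if $\theta[f]=[f\circ h]$ for all $f$.
\end{definition}

The set $[K,K(G,1)]$ is the nonabelian cohomology $\check H^1(K;G)$, which classifies covering spaces of $K$ with structure group $G$. If $K$ is a continuum, it is the set of conjugacy classes of homomorphisms from the fundamental pro-group of $K$ to $G$. Hence an isomorphism between the fundamental pro-groups of two continua gives a $\pi_1$-equivalence.

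\begin{question}\label{Q}
How much of $\nu X$, and of the coarse geometry of $X$, can be recovered from the shape of $\nu X$? How much can be recovered from $G\mapsto\check H^1(\nu X;G)$?
\end{question}

The closest earlier results that we know of are the following.
\begin{itemize}
\item Keesling showed that $\check H^1(\nu X;\Z)$ is very large, already for $X=\R^n$ (\cite{K94}). Dranishnikov and Keesling later used maps from $hX$ to solenoids (\cite{DK}). Cohomology alone does not determine the corona, see Example~\ref{ex}.
\item Following work with Sher on the shape of $\beta X$ (\cite{KS}), Keesling proved in \cite{K78} that if $X$ is realcompact and $K\subseteq\beta X\setminus X$ is a nondegenerate continuum, then every continuous surjection with domain $K$ which is a shape equivalence is a homeomorphism. There a continuous map is given. In Question~\ref{Q} the difficulty is to find one.
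\item Eda proved that sufficiently wild one-dimensional Peano continua are determined by their ordinary fundamental groups (\cite{Eda}). That theorem depends on paths, and such continua are not determined by their shape.
\end{itemize}

Our main result is an analogue of Mostow rigidity for Higson coronas. It needs no set theoretic hypothesis, no bounded geometry, and no bound on dimension.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be unbounded, proper, coarsely connected metric spaces. Every shape equivalence from $\nu X$ to $\nu Y$ is induced by a unique homeomorphism. So is every $\pi_1$-equivalence.
\end{theorem}

In particular the functor $G\mapsto \check H^1(\nu X;G)$ determines all the higher cohomology of $\nu X$, its $K$-theory and its dimension. Together with Theorem~\ref{thm:V}, it determines $X$.

\begin{theorem}\label{thm:main2}
Assume $\OCA$ and $\MA$. For unbounded, coarsely connected, u.l.f.\ metric spaces $X$ and $Y$ the following are equivalent:
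\begin{enumerate}
\item $X$ and $Y$ are coarsely equivalent;
\item $\nu X$ and $\nu Y$ are shape equivalent;
\item $\nu X$ and $\nu Y$ are $\pi_1$-equivalent.
\end{enumerate}
Every equivalence as in (2) or (3) is induced by a coarse equivalence, unique up to closeness. In particular, the quasi-isometry group of an infinite finitely generated group is the group of shape self-equivalences of its Higson corona.
\end{theorem}

Theorem~\ref{thm:main} is a case of a more general statement. By a \emph{corona} we mean a Higson corona, or the remainder $X^*=\beta X\setminus X$ of a noncompact, locally compact, $\sigma$-compact Hausdorff space. A compact space has \emph{no small components} if each of its points has a neighbourhood which contains no connected component of the space.

\begin{theorem}\label{thm:main3}
Let $K$ and $L$ be nonempty closed subspaces of coronas, with no small components. Every shape equivalence and every $\pi_1$-equivalence from $K$ to $L$ is induced by a unique homeomorphism.
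\end{theorem}

This covers Higson coronas of box spaces and expanders, remainders of connected open manifolds, and all nondegenerate subcontinua of coronas.

The proof has two parts. Both rest on a version of Urysohn's lemma with values in a solenoid, which refines the infinitely winding circle-valued maps of \cite{KS,K94}. We call the resulting maps walls. The first part shows that an equivalence which is local along a homeomorphism, in a sense made precise below, is induced by it. For this we use wreath products, and then the canonical completion and retraction of Haglund and Wise (\cite{HW}). The second part produces the homeomorphism. The side of a wall on which a cohomology class lives is visible in finite covers, so it is preserved by $\theta$. A diagonal argument, in the spirit of Higman's \cite{Higman}, then makes this information continuous.

In \S\ref{S.walls} we construct walls. In \S\ref{S.local} we define local equivalences and show that they are induced by homeomorphisms. In \S\ref{S.exist} we show that all equivalences are local and deduce the theorems above.

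\subsection{Topological preliminaries}
Compact spaces are Hausdorff and maps between topological spaces are continuous. Let $\T_k=\R/k\Z$ and $\T=\T_1$. For compact $K$ we write $H^1(K)=[K,\T]=\check H^1(K;\Z)$. This group is torsion-free. A class $\alpha\in H^1(K)$ is \emph{supported in} an open set $U$ if $\alpha|_{K\setminus U}=0$. We use two standard facts.
\begin{itemize}
\item (Homotopy extension.) If maps $f,g$ from $K$ to a CW complex are homotopic on a closed set $A$, then $g$ is homotopic to a map which equals $f$ on a neighbourhood of $A$. In particular, a class supported in $U$ has a representative which vanishes off $U$.
\item (Boundary bumping.) A component of a closed set $A\subseteq K$ either meets the boundary of $A$ or is a component of $K$.
\end{itemize}

The \emph{solenoid} is the compact group $\Sigma=\varprojlim\T_k$, with the indices ordered by divisibility. For a point or a map $z$ with values in $\Sigma$, we write $z_k$ for its projection to $\T_k$. Both $\R$ and $\Zh=\varprojlim\Z/k\Z$ are subgroups of $\Sigma$. The second is the kernel of $z\mapsto z_1$, and $\R\cap\Zh=\Z$. If $z$ lies outside a compact set $C\subseteq\Sigma$, then for some $k$ the point $z_k$ lies outside the image of $C$. Throughout the paper we fix
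\[
\xi\in\Zh\setminus\Z,
\]
so that the cosets $\R$ and $\xi+\R$ are disjoint.

\section{Walls and admissible spaces}\label{S.walls}

We begin by isolating the properties of coronas that we need.

\begin{definition}\label{def:adm}
A nonempty compact space $K$ is \emph{admissible} if it has no small components and satisfies the following.
\begin{itemize}
\item[(F)] Disjoint cozero sets have disjoint closures.
\item[(W)] Every point has an open neighbourhood $W$ such that, whenever $A\subseteq U\subseteq W$ with $A$ closed and $U$ open, some map $\varphi\colon K\to\Sigma$ equals $\xi$ on $A$ and $0$ off $U$.
\end{itemize}
\end{definition}

Condition (F) says that $K$ is an $F$-space, which is classical for \v Cech--Stone remainders.

\begin{prop}\label{prop:FW}
Every closed subspace of a corona satisfies (F) and (W).
\end{prop}

\begin{proof}
Let $cX$ be $hX$ or $\beta X$, and let $K=cX\setminus X$. Fix a proper map $p\colon X\to[0,\infty)$, with $p=d(\cdot,x_0)$ in the Higson case. In that case, for $u\in C(hX,\R)$ and positive numbers $\varepsilon_j$, we can choose radii $r_j$ with $r_{j+1}\geq r_j+j$ such that
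\begin{equation}\label{eq:slow}
|u(x)-u(x')|\leq\varepsilon_j\quad\text{whenever }p(x)\geq r_j\text{ and }d(x,x')\leq j.
\end{equation}
In the \v Cech--Stone case the estimates below are not needed, and we take $r_j=j$.

Two disjoint cozero sets in a closed subspace of $K$ are the traces of $\{u>0\}$ and $\{u<0\}$ for some $u\in C(cX,\R)$. Take $\varepsilon_j=j^{-2}$, and let $M$ be the piecewise linear function with $M(r_j)=j$ which is constant on $[0,r_1]$. If $r_j\leq p(x)\leq r_{j+1}$ and $d(x,x')\leq R\leq j-1$, the values of $(M\circ p)u$ at $x$ and $x'$ differ by at most $(j+1)j^{-2}+R\|u\|/(j-1)$. So the truncation of $(M\circ p)u$ to $[-1,1]$ extends to $cX$. On $K$ the extension equals $1$ where $u>0$ and $-1$ where $u<0$. This proves (F).

Condition (W) passes to closed subspaces, so we prove it for $K$. The map $e=\sqrt p\bmod 1$ extends to $e\colon cX\to\T$. Let $J\subseteq\T$ be an open arc of length $1/2$ and let $W=K\cap e^{-1}(J)$. Such sets cover $K$. The set $X\cap e^{-1}(J)$ is a disjoint union of relatively compact open annuli $X_n$, one for each lift of $J$ to $\R$ which meets $[0,\infty)$. In the Higson case the distance from $X_n$ to the other annuli tends to infinity.

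Given $A\subseteq U\subseteq W$, choose $u\colon cX\to[0,1]$ which equals $1$ near $A$ and $0$ near $(K\setminus U)\cup e^{-1}(\T\setminus J)$. Choose positive integers $a_j$ converging to $\xi$ in $\Zh$, and take $\varepsilon_j=1/(ja_j)$ in \eqref{eq:slow}. Let $j(n)\to\infty$ so slowly that $p\geq r_{j(n)}$ on $X_n$ for large $n$. Define $f\colon X\to\R$ to be $a_{j(n)}u$ on $X_n$ and $0$ elsewhere. For fixed $R$ and large $n$, if $x\in X_n$ and $d(x,x')\leq R$ then $|f(x)-f(x')|\leq 1/j(n)$. Hence each map $f\bmod k$ extends to $cX$. These extensions are compatible, so they define $\varphi\colon cX\to\Sigma$. By construction $\varphi=0$ on $K\setminus U$ and $\varphi=\lim a_j=\xi$ on $A$.
\end{proof}

\begin{prop}\label{prop:examples}
The following spaces have no small components, and so are admissible:
\begin{enumerate}
\item nondegenerate subcontinua of coronas;
\item $\nu X$ for $X$ coarsely connected, and $X^*$ for $X$ connected;
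\item $\nu X$ for $X$ a coarse disjoint union of finite connected graphs $X_n$ whose diameters tend to infinity.
\end{enumerate}
\end{prop}

\begin{proof}
Case (1) is clear. In the other cases we find a map $e$ from the corona to $\T$ which sends each nonempty clopen set $V$ onto $\T$. By compactness $e$ then sends each component onto $\T$, so preimages of proper arcs contain no components. Extend the characteristic function of $V$ to a real function $v$ on the compactification. Off a compact subset of $X$, the values of $v$ are within $1/4$ of $\{0,1\}$. Let $B=\{x\in X\mid v(x)>1/2\}$.

For (2), take $p$ and $e$ as in the previous proof. Let $R$ witness coarse connectedness, or let $R=0$ in the \v Cech--Stone case. Suppose that $t$ is large and $p(B)$ misses $[t,t+R]$. Then $B\cap\{p>t+R\}$ is a nonempty proper subset of $X$ which is closed under steps of length at most $R$ in the Higson case, and clopen in the \v Cech--Stone case. This is impossible. So $p(B)$ meets $[t,t+R]$ for all large $t$, and $e(V)=\T$.

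For (3), pick $x_n\in X_n$ and let $e(x)=d(x,x_n)/\max_{y\in X_n}d(y,x_n)\bmod 1$ for $x\in X_n$. This map is slowly oscillating. Since $B$ contains infinitely many $X_n$, we get $e(V)=\T$.
\end{proof}

\begin{definition}
Let $K$ be admissible. An open set $U$ is \emph{small} if $\overline U$ lies in an open set $W$ which is as in (W) and contains no component of $K$. A \emph{wall in} a small set $U$ is a map $\varphi\colon K\to\Sigma$ which vanishes off $U$. Its \emph{plateau} is the interior of $\varphi^{-1}(\xi)$. A map $K\to\T^n$ is \emph{full} if it is not null-homotopic on any nonempty clopen set.
\end{definition}

Small sets form a base, and open subsets of small sets are small. Every closed set contained in a small set $U$ lies in the plateau of a wall in $U$.

\begin{lemma}\label{lem:walls}
Let $K$ be admissible.
\begin{enumerate}
\item\label{w1} If $\varphi\colon K\to\Sigma$ is a map and $q\in K$, every neighbourhood of $q$ contains a nondegenerate continuum $E\ni q$ with $\varphi(E)\subseteq\varphi(q)+\R$.
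\item\label{w2} If $\varphi$ is a wall in $U$, then $[\varphi_1]$ is nonzero on every continuum which meets both the plateau of $\varphi$ and $K\setminus U$.
\item\label{w3} Let $(E_n)$ be nondegenerate continua whose union has closure in a small set $V$. Some class supported in $V$ is nonzero on $E_n$ for infinitely many $n$. In particular, every nonempty open set supports a nonzero class.
\item\label{w4} If $U$ is small, some full map $\rho\colon K\to\T^n$ vanishes on $\overline U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\varphi_1$ lifts to a real function $b$ on a continuum $E$. Then $\varphi-b$ maps $E$ to $\Zh$ and so is constant. Hence $\varphi(E)$ lies in one coset of $\R$. This proves \eqref{w2}. For \eqref{w1}, take a closed neighbourhood of $q$ which lies in the given one and in a small set, and on which $\varphi_1$ is not onto. Let $E$ be the component of $q$ in it. By boundary bumping $E$ is nondegenerate.

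\eqref{w3}: We choose $n_1<n_2<\cdots$ and cozero sets $A_i,B_i$, all with pairwise disjoint closures, such that $A_i$ and $B_i$ both meet $E_{n_i}$. We also require that $E_n\not\subseteq C_i:=\bigcup_{j\leq i}(\overline{A_j}\cup\overline{B_j})$ for infinitely many $n$. Start with $C_0=\emptyset$. Given $C_i$, pick $n_{i+1}$ with $E_{n_{i+1}}\not\subseteq C_i$. The set $E_{n_{i+1}}\setminus C_i$ is infinite. Take four of its points, with cozero neighbourhoods $A,B,A',B'$ whose closures are pairwise disjoint and miss $C_i$. The sets $C_i\cup\overline A\cup\overline B$ and $C_i\cup\overline{A'}\cup\overline{B'}$ intersect in $C_i$. So one of the pairs $(A,B)$, $(A',B')$ continues the construction.

Pick $a_i\in A_i\cap E_{n_i}$. By (F), the closure of $\{a_i\mid i\geq1\}$ lies in the small set $V\setminus\overline{\bigcup B_i}$. Take a wall in this set whose plateau contains every $a_i$, and apply \eqref{w2}. The last assertion follows from \eqref{w1}, using a constant sequence.

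\eqref{w4}: Let $W\supseteq\overline U$ be open and contain no component. Cover $K\setminus W$ by the plateaus of walls $\varphi^1,\dots,\varphi^n$ in small sets disjoint from $\overline U$. Each component of $K$ meets one of these plateaus and leaves the corresponding small set. By \eqref{w2}, $\rho=(\varphi^1_1,\dots,\varphi^n_1)$ is full.
\end{proof}

The following examples mark the limits of our theorems.

\begin{example}\label{ex}
\begin{itemize}
\item The inclusion $\nu[0,\infty)\subseteq h[0,\infty)$ is a shape equivalence. Indeed, maps and homotopies into a CW complex extend from the corona to a tail of the ray, and then over the initial segment. So Theorem~\ref{thm:main3} needs its hypothesis on both spaces.
\item Let $X=[0,\infty)$, and let $Y$ be the tree obtained from $X$ by attaching a segment of length $n$ at each positive integer $n$. The continua $\nu X$ and $\nu Y$ are not homeomorphic, since only the first is indecomposable (\cite[Corollary 3.11]{Iwamoto}). Both have dimension one (\cite{DKU}). For each of them, $H^1$ is the space of continuous slowly oscillating real functions on the tree modulo the bounded ones, a torsion-free divisible group of cardinality $2^{\aleph_0}$. So their integral cohomology rings are isomorphic, and nonabelian coefficients are needed.
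\end{itemize}
\end{example}

\section{Local equivalences}\label{S.local}

\begin{definition}\label{def:local}
Let $K$ and $L$ be admissible, and let $h\colon K\to L$ be a homeomorphism. A shape equivalence or $\pi_1$-equivalence $\theta$ from $K$ to $L$ is \emph{local along} $h$ if
\[
\gamma|_A=\delta|_A\iff(\theta\gamma)|_{h^{-1}(A)}=(\theta\delta)|_{h^{-1}(A)}
\]
for all aspherical $P$, all $\gamma,\delta\in[L,P]$, and all closed $A$ contained in a small subset of $L$.
\end{definition}

The goal of this section is the following.

\begin{theorem}\label{thm:localtoglobal}
A shape equivalence or $\pi_1$-equivalence between admissible spaces which is local along $h$ is induced by $h$.
\end{theorem}

We identify $K$ with $L$ by means of $h$. For the rest of the section $\theta$ is thus a self-equivalence of $L$ which is local along the identity, and we must show that $\theta$ is the identity.

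\subsection{From locality to rigidity: aspherical targets}
A \emph{$G$-cover} is a principal bundle with discrete structure group $G$, acting on the right. Fix a $G$-cover $\tau$ of $L$. It is pulled back from a simplicial complex, in which open stars are contractible and have connected or empty pairwise intersections. We can therefore find, for $1\leq i,j\leq m$,
\begin{itemize}
\item small sets $W_i$, sections $s_i$ of $\tau$ over $W_i$, and elements $g_{ij}\in G$ with $s_j=s_ig_{ij}$ on $W_i\cap W_j$, where $g_{ij}=1$ if $W_i\cap W_j=\emptyset$;
\item open sets $U_i$ with $\overline{U_i}\subseteq W_i$, and walls $\varphi^i$ in $U_i$ whose plateaus $V_i$ cover $L$.
\end{itemize}
Put $f_i=\varphi^i_1\colon L\to\T$.

Let $M$ be the free abelian group on symbols $e_{l,x}$, for $1\leq l\leq m$ and $x\in G$. Let $G$ act by $g\cdot e_{l,x}=e_{l,gx}$, and let $\Gamma=M\rtimes G$. Suppose that $\Pi$ is a $\Gamma$-cover and that $s$ is a section of the $G$-cover $\Pi/M$ over a closed set $A$. The preimage of $s$ in $\Pi$ is an $M$-cover of $A$. Denote its class by
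\[
\kappa(\Pi,s)\in\check H^1(A;M)=\bigoplus_{l,x}H^1(A)\,e_{l,x}.
\]
Right multiplication by $g\in G$ shows that
\begin{equation}\label{eq:kappa}
\kappa(\Pi,sg)=g^{-1}\cdot\kappa(\Pi,s).
\end{equation}
The class of $\Pi|_A$ is the image of a given $\kappa\in\check H^1(A;M)$ if and only if $\kappa=\kappa(\Pi,s)$ for some section $s$.

\begin{lemma}\label{lem:wreath}
There is a $\Gamma$-cover $\Pi$ of $L$ with $\Pi/M=\tau$ such that, over $\overline{U_i}$,
\[
\kappa(\Pi,s_i)=\sum_l[f_l]\,e_{l,g_{il}}.
\]
Every automorphism of $\Pi$ over $L$ induces the identity on $\tau$.
\end{lemma}

\begin{proof}
The fibre of $\Pi$ over $q$ consists of the pairs $(x,u)$, where $x\in\tau_q$ and $u=(u_1,\dots,u_m)$ is a tuple of finitely supported functions $\tau_q\to\R$. We require that $u_l(s_l(q))\bmod 1=f_l(q)$ if $q\in W_l$, and that all other values be integers. An element $g\in G$ sends $(x,u)$ to $(xg,u)$, and $e_{l,g}$ adds $1$ to $u_l(xg)$. This is a free transitive action of $\Gamma$. Since $f_l$ vanishes off $\overline{U_l}\subseteq W_l$, local real lifts of the $f_l$ give local trivialisations. The formula for $\kappa$ follows from $s_l=s_ig_{il}$.

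Consider an automorphism of $\Pi$ and a point $q\in V_i$. On the component $E$ of $q$ in $\overline{U_i}$, the automorphism sends $s_i$ to $s_ig$ for a constant $g$. By \eqref{eq:kappa}, $g$ fixes $\kappa(\Pi,s_i)|_E$. Boundary bumping and Lemma~\ref{lem:walls}\eqref{w2} give $[f_i]|_E\neq0$. Hence $g$ fixes $e_{i,1}$, and $g=1$.
\end{proof}

\begin{prop}\label{prop:asph}
If $P$ is aspherical, then $\theta$ is the identity on $[L,P]$.
\end{prop}

\begin{proof}
We show that $\theta[\tau]=[\tau]$. Let $\Pi'$ represent $\theta[\Pi]$. By naturality $\tau'=\Pi'/M$ represents $\theta[\tau]$. Put $\alpha_l=\theta[f_l]$.

Let $\delta_i\in\check H^1(L;\Gamma)$ be the image of the globally defined class $\sum_l[f_l]e_{l,g_{il}}$. It comes from $([f_1],\dots,[f_m])$ through a homomorphism $\Z^m\to\Gamma$, so $\theta\delta_i$ is the image of $\sum_l\alpha_le_{l,g_{il}}$. The classes $[\Pi]$ and $\delta_i$ agree on $\overline{U_i}$. By locality so do $[\Pi']$ and $\theta\delta_i$. Hence $\tau'$ has a section $s_i'$ over $\overline{U_i}$ with
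\[
\kappa(\Pi',s'_i)=\sum_l\alpha_l\,e_{l,g_{il}}.
\]

Fix $q\in V_i\cap V_j$ and let $E$ be the component of $q$ in $\overline{U_i}\cap\overline{U_j}$. On $E$ we have $s_j'=s_i'g$ for a constant $g$. By boundary bumping, $E$ leaves $U_l$ for some $l\in\{i,j\}$. So $[f_l]|_E\neq0$, and by locality $\alpha_l|_E\neq0$. Comparing the terms with this index $l$ in \eqref{eq:kappa} gives $g_{jl}=g^{-1}g_{il}$, that is, $g=g_{ij}$. Thus $\tau$ and $\tau'$ have the same transition functions on the cover $(V_i)$.
\end{proof}

This proves Theorem~\ref{thm:localtoglobal} for $\pi_1$-equivalences.

\subsection{From locality to rigidity: arbitrary targets}
We shall factor an arbitrary map through an aspherical complex with one point removed. A suitable finite cover will then keep a given homotopy away from that point.

Fix a graph with vertices $1,\dots,m$, and count the empty set as a clique. Let
\[
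S_k=\{x\in\T_k^m\mid\supp(x)\text{ is a clique}\},\qquad S=S_1.
\]
The space $S$ is the Salvetti complex of the graph, and it is aspherical (\cite{Charney}). For $x\in S_k$, let $I(x)$ be the set of $i$ such that $\supp(x)\cup\{i\}$ is a clique. Define
\[
C_k=\{(x,y)\in S_k\times S\mid y_i=x_i\bmod 1\text{ for all }i\in I(x)\}.
\]
This is an explicit form of the canonical completion of $S_k\to S$ from \cite[\S6]{HW}. For $(x,y)\in C_k$ we have
\begin{equation}\label{eq:C}
x_i\neq0\implies y_i=x_i\bmod1,\qquad\text{and}\qquad x=0\implies y=0.
\end{equation}

\begin{lemma}\label{lem:cover}
The projection $C_k\to S$ is a finite connected covering.
\end{lemma}

\begin{proof}
Its fibres are finite. Fix $y^0\in S$, and let $0<\varepsilon<1/4$ be less than the distance to $0$ of each nonzero $y^0_i$. Let $N$ be the set of $y\in S$ of the form $y^0+\delta$ with $\delta\in(-\varepsilon,\varepsilon)^m$. For such $y$, if $y_i=0$ then $y^0_i=0$ and $\delta_i=0$.

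Let $(x^0,y^0)\in C_k$ and $y\in N$. Put $x_i=x_i^0+\delta_i$ for $i\in I(x^0)$, and $x_i=0$ otherwise. Then
\[
\supp(x^0)\subseteq\supp(x)\subseteq\supp(x^0)\cup\bigl(I(x^0)\cap\supp(y)\bigr),
\]
and the last set is a clique. So $x\in S_k$, $I(x)\subseteq I(x^0)$ and $(x,y)\in C_k$. This defines a section over $N$. We recover $x^0$ from any point of the section by setting $x_i^0=x_i-\delta_i$ for $i\in\supp(x)$ and $x^0_i=0$ otherwise. Hence distinct sections are disjoint.

Conversely, let $(x,y)\in C_k$ with $y\in N$, and define $x^0$ by the last formula. We claim that $y_i=0$ for $i\in I(x^0)\setminus\supp(x)$. This is clear if $i\in I(x)$. Otherwise $i$ is not adjacent to some $l\in\supp(x)\setminus\supp(x^0)$. Then $y_l=\delta_l\bmod 1$ is nonzero, and so $y_i=0$. The claim shows that $(x^0,y^0)\in C_k$ and that its section passes through $(x,y)$. So $N$ is evenly covered.

Finally, the fibre over $0$ lies in the connected set $\{(x,x\bmod1)\mid x\in S_k\}$. Hence $C_k$ is connected.
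\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:localtoglobal}]
It remains to treat a shape equivalence $\theta$. By naturality and barycentric subdivision, it is enough to show that $\theta[f]=[f]$ when $f\colon L\to P$ and $P$ is a finite flag simplicial complex.

Choose walls $\varphi^1,\dots,\varphi^m$ in small sets $U_1,\dots,U_m$, whose plateaus cover $L$, such that $f(U_i)$ lies in the open star of a vertex $v_i$. Declare distinct $i$ and $j$ adjacent if $U_i\cap U_j\neq\emptyset$. Since $P$ is flag, the vertices indexed by a clique span a simplex. Writing $|x_i|$ for the distance to $0$ in $\T_k$, we obtain a map
\[
\lambda\colon S_k\setminus\{0\}\to P,\qquad\lambda(x)=\frac{\sum_i|x_i|v_i}{\sum_i|x_i|}.
\]
Choose $b_i\colon L\to[0,1/2]$ vanishing off the plateau of $\varphi^i$, with $\max_ib_i=1/2$ everywhere. Let $\chi^i=\varphi^i+b_i$. Then $\chi^i$ vanishes off $U_i$, and at each point some $\chi^i$ equals $\xi+1/2$. Hence
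\[
F_k=(\chi^1_k,\dots,\chi^m_k)
\]
maps $L$ to $S_k\setminus\{0\}$. The point $\lambda(F_k(q))$ lies in the smallest closed simplex containing $f(q)$. So $\lambda\circ F_k\simeq f$ for every $k$.

Apply Lemma~\ref{lem:wreath} to the pullback along $F_1$ of the universal cover of $S$. Realise the resulting surjection $\Gamma\to\pi_1(S)$ by a fibration $B\to S$, where $B$ is a $K(\Gamma,1)$. By homotopy lifting, $\Pi$ is classified by a lift $F\colon L\to B$ of $F_1$. A homotopy from $F$ to itself gives an automorphism of $\Pi$ by path lifting. So Lemma~\ref{lem:wreath} gives:
\begin{equation}\label{eq:tracks}
\text{the tracks of a homotopy from $F$ to $F$ project to null-homotopic loops in $S$.}
\end{equation}

Let $B_k=B\times_SC_k$. This is a connected covering of $B$, so it is aspherical. Let $x\colon B_k\to S_k$ be the projection. Let $Z\subseteq B$ and $Z_k\subseteq B_k$ be the preimages of $S\setminus\{0\}$. They have the homotopy type of CW complexes, as their base and fibres do. By \eqref{eq:C}, $\lambda\circ x$ is defined on $Z_k$. The map $F$ has the lift
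\[
\widetilde F=(F,(F_k,F_1))\colon L\to Z_k,\qquad\text{and}\qquad\lambda\circ x\circ\widetilde F\simeq f.
\]

Let $F'\colon L\to Z$ represent the image of $[F]\in[L,Z]$ under $\theta$. By Proposition~\ref{prop:asph} there is a homotopy $H$ from $F$ to $F'$ in $B$. Its projection to $S$ has coordinates $\chi^i_1(q)+d_i(q,t)$, for real functions $d_i$ with $d_i(q,0)=0$. Let $D$ bound all $|d_i|$. Since $\xi+1/2\notin\R$, we can now fix $k$ such that
\begin{equation}\label{eq:k}
(\xi+1/2+d)_k\neq0\quad\text{for all }d\in[-D,D].
\end{equation}
By naturality and homotopy lifting, $\theta[\widetilde F]$ is represented by a lift $\widetilde F'\colon L\to Z_k$ of $F'$. Therefore $\theta[f]=[\lambda\circ x\circ\widetilde F']$. Let $\widetilde H$ be the lift of $H$ to $B_k$ which starts at $\widetilde F$.

\begin{claim}
The homotopy $\widetilde H$ ends at $\widetilde F'$.
\end{claim}
\begin{proof}
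By Proposition~\ref{prop:asph} there is a homotopy $J$ from $\widetilde F$ to $\widetilde F'$ in $B_k$. Its projection to $B$, followed by the reverse of $H$, is a homotopy from $F$ to $F$. By \eqref{eq:tracks}, the tracks of $J$ and $\widetilde H$ at a point of $L$ project to paths in $S$ which are homotopic relative to their endpoints. Their lifts to $C_k$ start at the same point, so they end at the same point.
\end{proof}

\begin{claim}
The map $x\circ\widetilde H$ does not take the value $0$.
\end{claim}
\begin{proof}
Fix $q\in L$, and $i$ with $\chi^i(q)=\xi+1/2$. Consider the set of $t$ such that
\[
x_i(\widetilde H(q,t))=(\xi+1/2+d_i(q,t))_k.
\]
It is closed and contains $0$. Near any of its points the left side is nonzero by \eqref{eq:k}. There, by \eqref{eq:C}, the two sides differ by a continuous function with values in $\Z/k\Z$. So the set is also open, and it is all of $[0,1]$. The claim follows from \eqref{eq:k}.
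\end{proof}

Thus $\lambda\circ x\circ\widetilde H$ is a homotopy between representatives of $[f]$ and $\theta[f]$.
\end{proof}

\section{Transferring walls: existence of the homeomorphism}\label{S.exist}

\begin{theorem}\label{thm:exist}
Every $\pi_1$-equivalence between admissible spaces is local along some homeomorphism.
\end{theorem}

We first derive the results of the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:main2} and \ref{thm:main3}]
The spaces in Theorem~\ref{thm:main3} are admissible by Proposition~\ref{prop:FW}. A shape equivalence restricts to a $\pi_1$-equivalence, so existence follows from Theorems~\ref{thm:exist} and~\ref{thm:localtoglobal}.

For uniqueness, suppose that $h,h'\colon K\to L$ are distinct homeomorphisms. By Lemma~\ref{lem:walls}\eqref{w1} there are a nondegenerate continuum $E\subseteq K$ and a small $V\subseteq L$ with $h(E)\subseteq V$ and $h'(E)\cap V=\emptyset$. By Lemma~\ref{lem:walls}\eqref{w3}, some class supported in $V$ is nonzero on $h(E)$. Its pullbacks by $h$ and $h'$ differ. This proves Theorem~\ref{thm:main3}, and Theorem~\ref{thm:main} follows by Proposition~\ref{prop:examples}.

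Theorem~\ref{thm:main2} follows from Theorems~\ref{thm:main} and~\ref{thm:V}, apart from the uniqueness clause. If coarse equivalences $a$ and $b$ are not close, there is a sequence $x_n\to\infty$ with $d(a(x_n),b(x_l))\geq n+l$ for all $n,l$. A slowly oscillating function separates $\{a(x_n)\}$ from $\{b(x_n)\}$, so $a$ and $b$ induce different maps of coronas.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item Let $X$ and $Y$ be Lindel\"of Tychonoff spaces. Every shape equivalence between nondegenerate continua $K\subseteq\beta X\setminus X$ and $L\subseteq\beta Y\setminus Y$ is induced by a unique homeomorphism.
\item Assume $\OCA$ and $\MA$. If $X$ and $Y$ are connected, noncompact, locally compact Polish spaces, every shape equivalence from $X^*$ to $Y^*$ is induced by a homeomorphism between cocompact subspaces of $X$ and $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), cover $X$ by countably many cozero sets of $\beta X$ which miss $K$. Their union $X'$ is locally compact and $\sigma$-compact, and $\beta X'=\beta X$. So $K$ lies in a corona, and so does $L$. For (2), under these axioms every homeomorphism $X^*\to Y^*$ is induced by a homeomorphism between cocompact subspaces (\cite{V22}). In both cases Theorem~\ref{thm:main3} and Proposition~\ref{prop:examples} finish the proof.
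\end{proof}

For the rest of the paper, $K$ and $L$ are admissible and $\theta$ is a $\pi_1$-equivalence from $K$ to $L$. By naturality, $\theta$ acts coordinatewise on maps into products and gives a group isomorphism $H^1(L)\to H^1(K)$. Everything we prove about $\theta$ also applies to $\theta^{-1}$.

\begin{lemma}\label{lem:full}
If $\rho\colon L\to\T^n$ is full, then so are the representatives of $\theta[\rho]$.
\end{lemma}

\begin{proof}
Call classes $\alpha,\beta\in H^1$ \emph{disjoint} if $\beta$ vanishes on some clopen set and $\alpha$ vanishes on its complement. Every nonempty clopen set supports a nonzero class. So a map to $\T^n$ is full if and only if no nonzero class is disjoint from each of its coordinates. It is therefore enough to show that $\theta$ and $\theta^{-1}$ preserve disjointness.

Let $\iota$ be the inclusion of $\T$ as a fibre in the Klein bottle, the mapping torus of $t\mapsto-t$. Lifting homotopies to the cover $\T\times\R$ shows that $\iota\circ\gamma=\iota\circ\gamma'$ as homotopy classes if and only if $\gamma=\gamma'$ on a clopen set and $\gamma=-\gamma'$ on its complement. Since $H^1$ is torsion-free, $\alpha$ and $\beta$ are disjoint if and only if $\iota\circ(\alpha+\beta)=\iota\circ(\alpha-\beta)$. The Klein bottle is aspherical, so this condition is preserved.
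\end{proof}

The next proposition is the key step. It replaces a wall on $L$ by a map on $K$ which locates the $\theta$-images of all classes living on either side of the wall.

\begin{prop}\label{prop:transfer}
For every wall $\varphi$ on $L$ there is a map $\psi\colon K\to\Sigma$ with the following property. Let $P$ be an aspherical CW complex, let $Q$ be a subcomplex which is a retract of $P$, and let $\zeta\in\Zh$. Suppose that $f\colon L\to P$ satisfies $f(q)\in Q$ whenever $\varphi(q)\neq\zeta$. Then there is $D$ such that, for every closed $E\subseteq K$ with
\[
\psi(E)\cap(\zeta+[-D,D])=\emptyset,
\]
some representative of $\theta[f]$ maps $E$ into $Q$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:walls}\eqref{w4}, fix a full $\rho\colon L\to\T^n$ which vanishes wherever $\varphi\neq0$. Then $(\varphi_1,\rho)$ maps $L$ into the aspherical wedge $\T\vee\T^n\subseteq\T\times\T^n$. Let $w=(g,\sigma)\colon K\to\T\vee\T^n$ be any representative of $\theta[(\varphi_1,\rho)]$. By Lemma~\ref{lem:full}, $\sigma$ is full.

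Suppose that $\tilde g\colon K\to\T_k$ lifts $g$. For $j\in\Z/k\Z$, let $\sigma^j$ equal $\sigma$ on $\tilde g^{-1}(j)$ and $0$ elsewhere. These maps are continuous, since $(\tilde g,\sigma)$ maps into the circle $\T_k$ with a torus attached at each integer. Also $\sigma=\sum_j\sigma^j$. Call $\tilde g$ \emph{normal} for $w$ if $\sigma^j$ is null-homotopic for every $j\neq0$.

For each $k$ there is at most one normal lift. Indeed, two distinct lifts differ by a nonzero constant on some nonempty clopen set. If both were normal, then every $\sigma^j$, including $\sigma^0$, would be null-homotopic on this set. This contradicts the fullness of $\sigma$.

Now let $P,Q,\zeta,f$ be as in the statement, and let $r\colon P\to Q$ be a retraction. Put
\[
Z_k=(\T_k\times Q\times\{0\})\cup(\Z/k\Z\times P\times\T^n).
\]
The space $Z_1$ is a union of two aspherical complexes along the aspherical subcomplex $Q$, which is $\pi_1$-injective in both. So $Z_1$ is aspherical (\cite[Theorem 1B.11]{Hatcher}), and so is its connected covering $Z_k$. The map $F_k=(\varphi_k,f,\rho)$ sends $L$ to $Z_k$ and lifts $F_1$.

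Fix a representative $F'=(g,f',\sigma)$ of $\theta[F_1]$. By naturality $w=(g,\sigma)$ represents $\theta[(\varphi_1,\rho)]$. By naturality and homotopy lifting, $\theta[F_k]$ is represented by a lift $F_k'=(\tilde g,f',\sigma)$ of $F'$. Define $c_j\colon Z_k\to\T^n$ and $u\colon Z_k\to P$ by
\[
c_j(x,p,t)=\begin{cases}t&\text{if }x=j,\\0&\text{otherwise,}\end{cases}
\qquad
u(x,p,t)=\begin{cases}p&\text{if }x=\zeta_k,\\r(p)&\text{otherwise.}\end{cases}
\]
These maps are continuous. For $j\neq0$ we have $c_j\circ F_k=0$, so $\sigma^j=c_j\circ F'_k$ is null-homotopic. Thus $\tilde g$ is normal for $w$. Moreover $u\circ F_k=f$, so
\begin{equation}\label{eq:rep}
u\circ F'_k\text{ represents }\theta[f],\text{ and it takes values in $Q$ wherever }\tilde g\neq\zeta_k.
\end{equation}

Taking $P$ to be a point, we see that every representative $w$ of $\theta[(\varphi_1,\rho)]$ has a normal lift for every $k$. If $k$ divides $l$, a normal lift to $\T_l$ projects to a normal lift to $\T_k$. By uniqueness the normal lifts define a map $\psi_w\colon K\to\Sigma$.

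Consider a homotopy from $w$ to another representative $w'$. Its first coordinate is $g+b_t\bmod1$, for real functions $b_t$ with $b_0=0$. Along the lifts $\tilde g+b_t$ each $\sigma^j$ varies by a homotopy, so normality is preserved. Hence $\psi_{w'}=\psi_w+b_1$.

Let $\psi=\psi_{w_0}$ for one fixed representative $w_0$. Given $P,Q,\zeta,f$, choose $F'$ and $w$ as above. Then $\psi_w=\psi+b$ for a real function $b$, and we let $D=\|b\|$. If $E$ is as in the statement, then $\zeta\notin\psi_w(E)$. So for some $k$ the normal lift $(\psi_w)_k$ omits the value $\zeta_k$ on $E$, and \eqref{eq:rep} applies.
\end{proof}

We call such a $\psi$ a \emph{transfer} of $\varphi$. Taking $P=\T$ and $Q=\{0\}$ gives the following.

\begin{corollary}\label{cor:transfer}
Let $\psi$ be a transfer of $\varphi$. Suppose that $\alpha\in H^1(L)$ is supported in an open set on which $\varphi$ has the constant value $\zeta\in\{0,\xi\}$. Then there is $D$ such that $\theta\alpha$ vanishes on every closed set whose image under $\psi$ misses $\zeta+[-D,D]$.\qed
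\end{corollary}

The constant $D$ depends on $\alpha$, and the coset $\zeta+\R$ is dense in $\Sigma$. So the corollary does not by itself confine these classes to a common closed set. Claim~\ref{cl:diag} below deals with this.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
For open $U\subseteq L$ and $O\subseteq K$, write $U\perp O$ if $\theta\alpha$ vanishes on $\overline O$ for every $\alpha$ supported in $U$. Write $O\perp U$ if $\theta^{-1}\beta$ vanishes on $\overline U$ for every $\beta$ supported in $O$. Both relations persist when the sets shrink.

\begin{claim}\label{cl:sym}
Let $\omega$ be a wall in a small set $O\subseteq K$, with plateau $O'$. Let $\eta\colon L\to\Sigma$ be a transfer of $\omega$ along $\theta^{-1}$, and let $U\subseteq L$ be open.
\begin{enumerate}
\item\label{s1} If $\eta(q)\notin\R$, every neighbourhood of $q$ contains a nondegenerate continuum $E$ such that $\alpha|_E\neq0$ implies $(\theta\alpha)|_{\overline O}\neq0$, for all $\alpha\in H^1(L)$.
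\item\label{s2} If $U\perp O$, then $\eta(U)\subseteq\R$.
\item\label{s3} If $\eta(\overline U)\subseteq\R$, then $O'\perp U$.
\end{enumerate}
\end{claim}

\begin{proof}
\eqref{s1}: By Lemma~\ref{lem:walls}\eqref{w1}, choose $E$ with $\eta(E)\cap\R=\emptyset$. If $\theta\alpha$ vanishes on $\overline O$, then it is supported in $K\setminus\overline O$, where $\omega=0$. Corollary~\ref{cor:transfer} for $\theta^{-1}$ gives $\alpha|_E=0$.

\eqref{s2}: If $q\in U$ and $\eta(q)\notin\R$, take $E$ as in \eqref{s1} inside a small subset of $U$. By Lemma~\ref{lem:walls}\eqref{w3}, some $\alpha$ supported in $U$ is nonzero on $E$. So $U\perp O$ fails.

\eqref{s3}: This is Corollary~\ref{cor:transfer} for $\theta^{-1}$, with $\zeta=\xi$.
\end{proof}

Define a closed relation $\cR\subseteq K\times L$ by
\[
(c,q)\notin\cR\iff\text{there are open }O\ni c\text{ and }U\ni q\text{ with }U\perp O.
\]
Suppose that $U\perp O$ for such neighbourhoods. Shrink $O$ to a small set, and take a wall in $O$ whose plateau $O'$ contains $c$. By \eqref{s2} and \eqref{s3}, $O'\perp U'$ whenever $\overline{U'}\subseteq U$. The same argument applies to $\theta^{-1}$. Hence $\cR$ is unchanged if we replace $U\perp O$ by $O\perp U$ in its definition. In other words, the relation attached to $\theta^{-1}$ is $\cR^{-1}$.

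\begin{claim}\label{cl:total}
For every $c\in K$ there is $q\in L$ with $(c,q)\in\cR$.
\end{claim}

\begin{proof}
Otherwise, by compactness, there are a small $O\ni c$ and a finite open cover $(U_i)$ of $L$ with $U_i\perp O$ for all $i$. Take a wall in $O$ whose plateau $O'$ contains $c$, and a transfer $\eta$. By Claim~\ref{cl:sym}, $\eta(L)\subseteq\R$ and so $O'\perp L$. Thus $O'$ supports no nonzero class, contrary to Lemma~\ref{lem:walls}\eqref{w3}.
\end{proof}

\begin{claim}\label{cl:diag}
Let $\varphi$ be a wall on $L$ with transfer $\psi$, and let $(c,q)\in\cR$. If $\varphi$ has the constant value $\zeta\in\{0,\xi\}$ near $q$, then $\psi(c)\in\zeta+\R$.
\end{claim}

\begin{proof}
Choose open sets with $q\in U$, $\overline U\subseteq U'$ and $\overline{U'}\subseteq V$, where $V$ is small and $\varphi=\zeta$ on $V$. Suppose that $\psi(c)\notin\zeta+\R$. For each $n$ choose a small $O_n\ni c$ with
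\[
\psi(\overline{O_n})\cap(\zeta+[-n,n])=\emptyset.
\]
Take a wall in $O_n$ whose plateau $O_n'$ contains $c$, and a transfer $\eta^n\colon L\to\Sigma$ of it. Since $(c,q)\in\cR$, the relation $O_n'\perp U$ fails. By Claim~\ref{cl:sym}\eqref{s3}, $\eta^n$ takes a value outside $\R$ on $\overline U$. By Claim~\ref{cl:sym}\eqref{s1} there is a nondegenerate continuum $E_n\subseteq U'$ such that
\[
\alpha|_{E_n}\neq0\implies(\theta\alpha)|_{\overline{O_n}}\neq0.
\]
Lemma~\ref{lem:walls}\eqref{w3} gives a single $\alpha$, supported in $V$, which is nonzero on $E_n$ for infinitely many $n$. But by Corollary~\ref{cor:transfer}, $\theta\alpha$ vanishes on $\overline{O_n}$ for all large $n$. This is a contradiction.
\end{proof}

If $q\neq q'$, some wall equals $\xi$ near $q$ and $0$ near $q'$. As $\R$ and $\xi+\R$ are disjoint, Claim~\ref{cl:diag} shows that no $c$ is related to both points. By Claim~\ref{cl:total}, $\cR$ is therefore the graph of a function $h\colon K\to L$. By symmetry $\cR^{-1}$ is also the graph of a function. So $h$ is a bijection with closed graph between compact spaces, and hence a homeomorphism.

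It remains to show that $\theta$ is local along $h$. Let $A$ be a closed set contained in a small subset of $L$, and let $\gamma,\delta\in[L,P]$ agree on $A$. We may take $P$ to be an aspherical simplicial complex. By homotopy extension, $\gamma$ and $\delta$ have representatives which coincide on a small set $U\supseteq A$. Together they give a map $f\colon L\to P\times P$ which sends $U$ into the diagonal $\Delta$. The diagonal is a retract of $P\times P$, and a subcomplex for the standard triangulation.

Let $\varphi$ be a wall in $U$ whose plateau contains $A$, and let $\psi$ be a transfer. Then $f(q)\in\Delta$ whenever $\varphi(q)\neq0$. By Claim~\ref{cl:diag}, $\psi(h^{-1}(A))\subseteq\xi+\R$, which misses $\R$. By Proposition~\ref{prop:transfer} with $\zeta=0$, some representative of $\theta[f]=(\theta\gamma,\theta\delta)$ maps $h^{-1}(A)$ into $\Delta$. So $\theta\gamma$ and $\theta\delta$ agree on $h^{-1}(A)$. Homeomorphisms preserve small sets, so the converse follows by applying this to $\theta^{-1}$ and $h^{-1}$.
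\end{proof}

\end{document}
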